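\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\newcommand{\detl}{\det\nolimits_1}

\begin{document}

\title{A monic equation for the Dieudonn\'e determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
First, we give a short proof, by linear algebra alone, of the theorem of
Carpentier, De Sole and Kac that the Dieudonn\'e determinant of a matrix
pseudodifferential operator over a differential domain is integral over that
domain. The proof exhibits a monic equation, and it avoids a gap in the
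original argument. Second, we deduce their invertibility criterion directly
from the theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\mc A$ be a differential subring of a differential field $\mc K$, and let
$A$ be a square matrix with entries in $\mc A((\partial^{-1}))$.
The leading coefficient $\delta=\detl A$ of the Dieudonn\'e determinant of $A$
is computed by Gaussian elimination, so a priori it is just an element of
$\mc K$. Carpentier, De Sole and Kac found that $\delta$ is always integral
over $\mc A$, although it may fail to belong to $\mc A$
\cite[Theorem 4.9, Example 4.13]{CDSK12}.

For holomorphic coefficients the result goes back to Sato and Kashiwara
\cite{SK75} and to Miyake \cite{Miy83}. The proof in \cite{CDSK12}, the only
one we know of in the general case, follows Miyake. It combines Hufford's
theorem on optimal majorants \cite{Huf65}, an induction on the degeneracy
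degree, and the description of the integral closure by valuation rings.
As written it also has a gap, since a valuation ring containing $\mc A$ need
not be stable under $\partial$ (see the Appendix). Later, Stubis \cite{Stu14}
showed that $\delta\in\mc A$ when the degeneracy degree is $1$.

The proof given here (Theorem \ref{thm:main}) needs no majorants, no
degeneracy degree and no valuation rings. From the coefficients of $A$ we form
ordinary determinants and read off elements $c_1,c_2,\dots$ of $\mc A$.
One change of basis shows that, for large $n$,
\begin{equation}\label{eq:intro}
c_n=\delta^n p(n)\,,
\quad\text{where $p$ is a polynomial over $\mc K$ with $p(0)=1$.}
\end{equation}
A high enough finite difference of $p$ vanishes, and this is a monic equation
for $\delta$.

Two of the ingredients are known. One is the Smith form over a noncommutative
discrete valuation ring. The other is the block matrix of coefficients of
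$A,\partial^{-1}A,\partial^{-2}A,\dots$. Its ranks were used by Van Dooren,
Dewilde and Vandewalle \cite{VDV79} in the commutative case, and by Oki
\cite{Oki19} in ours, to find the \emph{degree} of the determinant. We close
this matrix up in the manner of a circulant, in order to reach the leading
coefficient. The shape of \eqref{eq:intro} recalls the Szeg\H{o}--Widom formula
for block Toeplitz determinants \cite{Wid74}, and truncated matrices of
differential operators also underlie the $p$-determinants of \cite{KO20}.
No result of these papers is used in the proof.

We end by deducing the criterion \cite[Theorem 4.16]{CDSK12} for a matrix to be
invertible over $\mc A((\partial^{-1}))$ when $\mc A$ is integrally closed
(Theorem \ref{thm:inv}).

\section{Pseudodifferential operators and their determinants}
\label{sec:2}

Throughout, $\mc K$ is a differential field of characteristic zero, and
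$t=\partial^{-1}$. An element of the skewfield $\mc K((t))$ of
pseudodifferential operators, or a row vector or matrix over it, is written
$X=\sum_{k\geq k_0}X_kt^k$, with the coefficients on the left. The product is
given by
\begin{equation}\label{eq:prod}
t^na=\sum_{j\geq0}\binom{-n}{j}a^{(j)}t^{n+j}\,,
\qquad n\in\mb Z,\ a\in\mc K\,.
\end{equation}
Thus $\mc A((t))$ is a subring for each differential subring $\mc A$ of $\mc K$.
In the subring $\mc R=\mc K[[t]]$ we have $t^n\mc R=\mc Rt^n$, the constant term
$X\mapsto X_0$ is a homomorphism, and the units are the elements with
$X_0\neq0$. We put
$$
X_-=\sum_{k<0}X_kt^k\,,\qquad X_+=X-X_-\,,\qquad X^{[n]}=t^nXt^{-n}\,.
$$
Call a family $X(n)$, $n\in\mb Z$, \emph{polynomial} if the exponents of $t$ in
it are bounded below and each coefficient is a polynomial in $n$ over $\mc K$.
By \eqref{eq:prod}, the family $X^{[n]}$ is polynomial, and a product of
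polynomial families is polynomial. Clearly $X(n)_-$ is polynomial if $X(n)$ is.

We use the following properties of the \emph{Dieudonn\'e determinant}
\cite{Die43} of a square matrix $A$ over $\mc K((t))$. It is a monomial
$\det A=(\detl A)\lambda^r$, with $\detl A\in\mc K$ and $r\in\mb Z$, and it is
non-zero exactly when $A$ is invertible. It is multiplicative. Exchanging two
rows changes its sign, and adding to a row a left multiple of another row does
not change it. For a triangular matrix it is the product of the leading terms of
the diagonal entries, with $t$ replaced by $\lambda^{-1}$.

\begin{lemma}[Smith form]\label{lem:smith}
Let $A\in\Mat_{\ell\times\ell}\mc R$ and $\det A\neq0$. There are
$U,W\in GL_\ell(\mc R)$ and integers $d_1,\dots,d_\ell\geq0$ such that
$$
UA=\diag(t^{d_1},\dots,t^{d_\ell})\,W\,,
\qquad
\detl A=\det W_0/\det U_0\,.
$$
\end{lemma}

\begin{proof}
An entry containing the lowest power of $t$ divides all the entries, on both
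sides, in $\mc R$. Move it to the corner, clear its row and column, and repeat.
This gives $UAV=\diag(t^{d_i}g_i)$, where the $g_i$ are units of $\mc R$ and
$U,V$ are products of elementary and permutation matrices over $\mc R$.
Put $W=\diag(g_i)V^{-1}$. Each factor of $U$ and $W$ has Dieudonn\'e determinant
equal to the ordinary determinant of its constant term. The formula for
$\detl A$ follows by multiplicativity.
\end{proof}

\section{Integrality of the determinant}
\label{sec:3}

\begin{theorem}\label{thm:main}
If $\mc A$ is a unital differential subring of $\mc K$ and
$A\in\Mat_{\ell\times\ell}\mc A((\partial^{-1}))$, then $\detl A$ is integral
over $\mc A$.
\end{theorem}

We may assume that $\delta=\detl A\neq0$. Multiplying $A$ by a power of $t$
does not change $\delta$, so we may also assume that $A$ has entries in
$\mc A[[t]]$. Apply Lemma \ref{lem:smith}, and denote the rows of $U$ and $W$
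by $u_i$ and $w_i$, so that
\begin{equation}\label{eq:rows}
u_iA=t^{d_i}w_i\,.
\end{equation}
Let $I=\{(i,k)\mid 1\leq i\leq\ell,\ 0\leq k<d_i\}$, a set with
$d=\sum_id_i$ elements.

For $n\geq1$, write $t^kA=\sum_hA_{k,h}t^h$ and form the $n\ell\times n\ell$
matrix
$$
C_n(z)=\big(A_{k,h}+zA_{k,n+h}\big)_{k,h=0}^{n-1}
$$
over the commutative ring $\mc A[z]$. Let $c_n\in\mc A$ be the coefficient of
$z^d$ in $(-1)^{(n-1)d}\det C_n(z)$.

We shall express $c_n$ through a matrix whose size does not depend on $n$.
A row vector $v$ over $\mc K((t))$ has a unique expansion
$v=\sum_{i,k}a_{ik}t^kw_i$, where the $a_{ik}\in\mc K$ are the coefficients of
$vW^{-1}$. Put $\pi(v)=(a_{ik})_{(i,k)\in I}$. For $n\in\mb Z$, let $Q(n)$ be the
$I\times I$ matrix whose row $(i,k)$ is
$$
\pi\Big(\big(y_{ik}^{[n]}\big)_-\,A^{[n]}\Big)\,,
\qquad\text{where } y_{ik}=t^{k-d_i}u_i\,,
$$
and let $p(n)=\det Q(n)$ (so $p=1$ if $d=0$). The next two lemmas prove
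\eqref{eq:intro}.

\begin{lemma}\label{lem:cn}
If $n\geq m:=\max(1,d_1,\dots,d_\ell)$, then $c_n=\delta^np(n)$.
\end{lemma}

\begin{proof}
Let $E$ be the $\mc K$-space of row vectors $\sum_{k=0}^{n-1}v_kt^k$, identified
with $\mc R^\ell/\mc R^\ell t^n$ by truncation. For $v\in E$ write
$$
vA=\alpha(v)+\beta(v)t^n\,,\qquad \alpha(v)\in E\,,\ \ \beta(v)\in\mc R^\ell\,.
$$
Then $\alpha$ and $\beta\bmod t^n$ are $\mc K$-linear maps $E\to E$, and
$C_n(z)$ is the matrix of $\alpha+z\beta$ in the standard basis.

We now choose new bases, indexed by $1\leq i\leq\ell$, $0\leq k<n$.
In the target we take the vectors $t^kw_i \bmod t^n$. In the source we take the
truncations $v_{ik}$ of the vectors $t^ru_i$, where $0\leq r<n$ and
$r\equiv k-d_i\pmod n$. The first basis has a block triangular matrix with $n$
diagonal blocks $W_0$, so its determinant is $(\det W_0)^n$. Likewise the second
has determinant $(-1)^{(n-1)d}(\det U_0)^n$, the sign coming from the cyclic
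shifts. Since $\delta=\det W_0/\det U_0$, it follows that $c_n/\delta^n$ is the
coefficient of $z^d$ in the determinant of $\alpha+z\beta$ in the new bases.

By \eqref{eq:rows}, modulo $t^n$ we have $\alpha(v_{ik})=t^kw_i$ if $k\geq d_i$,
and $\alpha(v_{ik})=t^{n+k}w_i=0$ if $k<d_i$. So the new matrix of $\alpha$ is
diagonal, with zeros in the $d$ places indexed by $I$ and ones elsewhere.
Hence the coefficient of $z^d$ is the $I\times I$ minor of $\beta$, whose rows
are $\pi(\beta(v_{ik}))$, $(i,k)\in I$. For these indices $v_{ik}$ is the
truncation of $t^ny_{ik}=y_{ik}^{[n]}t^n$. Therefore
$$
v_{ik}=\big(y_{ik}^{[n]}\big)_-t^n\,,\qquad
\beta(v_{ik})=v_{ik}At^{-n}=\big(y_{ik}^{[n]}\big)_-A^{[n]}\,,
$$
and the minor is $p(n)$.
\end{proof}

\begin{lemma}\label{lem:poly}
The function $p(n)$ is a polynomial in $n$, and $p(0)=1$.
\end{lemma}

\begin{proof}
The entries of $Q(n)$ are coefficients of the polynomial families
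$\big(y_{ik}^{[n]}\big)_-A^{[n]}W^{-1}$, which proves the first claim.
For $n=0$, equation \eqref{eq:rows} gives
$$
(y_{ik})_-A=t^kw_i-(y_{ik})_+A\,.
$$
The map $\pi$ vanishes on $\mc R^\ell A=\mc R^\ell UA=\sum_i\mc Rt^{d_i}w_i$.
So row $(i,k)$ of $Q(0)$ is $\pi(t^kw_i)$, and $Q(0)$ is the identity matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N>\deg p$, the $N$-th finite difference
$\sum_{j=0}^N(-1)^j\binom Nj p(jm)$ is zero. Multiply it by $\delta^{Nm}$.
By Lemmas \ref{lem:cn} and \ref{lem:poly}, the result is
$$
\delta^{Nm}+\sum_{j=1}^N(-1)^j\binom Nj\,c_{jm}\,\delta^{(N-j)m}=0\,,
$$
a monic equation with coefficients in $\mc A$.
\end{proof}

\begin{example}\label{ex:p}
The polynomial $p$ need not be constant. Take $\mc K=\mb C(x)$ with $x'=1$,
let $\gamma\in\mb C\setminus\{0,1\}$, and consider
$$
A=\begin{pmatrix}1&x+\gamma t\\ x-\gamma t&x^2\end{pmatrix}\,,\quad
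U=\begin{pmatrix}1&0\\ \gamma t-x&1\end{pmatrix}\,,\quad
W=\begin{pmatrix}1&x+\gamma t\\ 0&\gamma^2-\gamma\end{pmatrix}\,.
$$
Then $UA=\diag(1,t^2)W$ and $\delta=\gamma^2-\gamma$. One finds
$Q(n)=\diag(1,p(n))$ with $p(n)=1+n(n-1+\gamma)/\delta$. In agreement with
Lemma \ref{lem:cn}, expanding the $4\times4$ determinant of $C_2(z)$ gives
$c_2=\gamma(\gamma^3+\gamma-2)=\delta^2p(2)$.
\end{example}

\begin{remark}\label{rem:stubis}
If all $d_i\leq1$, then $\delta\in\mc A$. Indeed, in this case $\pi$ vanishes on
$\mc R^\ell t$, and
$\big(y_{i0}^{[n]}\big)_-A^{[n]}\equiv w_i-\big(y_{i0}^{[n]}\big)_+A$
modulo $t$ for $(i,0)\in I$. Hence $p=1$ and $\delta=c_1$.
This recovers the theorem of \cite{Stu14}: rescaling rows and columns by powers
of $t$ according to an optimal majorant turns a matrix of degeneracy degree $1$
into a matrix over $\mc A[[t]]$ with $d=1$.
\end{remark}

\begin{remark}\label{rem:charp}
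Theorem \ref{thm:main} also holds in characteristic $q>0$. Lemma \ref{lem:cn}
and the equality $p(0)=1$ are proved in the same way. The matrix $Q(n)$ depends
on $n$ only through finitely many $\binom{-n}{j}$ with $j\geq1$, and these vanish
when $n$ is a large power of $q$. For such $n$ we get $\delta^n=c_n\in\mc A$.
\end{remark}

\begin{theorem}\label{thm:inv}
Let $\mc A$ be an integrally closed unital differential subring of $\mc K$.
A matrix $A\in\Mat_{\ell\times\ell}\mc A((\partial^{-1}))$ has an inverse in this
ring if and only if $\detl A$ is a unit of $\mc A$.
\end{theorem}

\begin{proof}
If $A$ has such an inverse, then $\detl A$ and $\detl A^{-1}=(\detl A)^{-1}$ lie
in $\mc A$ by Theorem \ref{thm:main}. Conversely, let $\detl A$ be a unit of
$\mc A$, and suppose that an entry $B=(A^{-1})_{ij}\in\mc K((t))$ has a
coefficient outside $\mc A$. Let $bt^k$ be its first term with $b\notin\mc A$,
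and let $S$ be the sum of the preceding terms. Writing $e_i$ for the standard
row vectors, we have, by row operations,
$$
\detl\begin{pmatrix}A&e_j^T\\ e_i&S\end{pmatrix}
=\detl\begin{pmatrix}A&e_j^T\\ 0&S-B\end{pmatrix}
=-b\detl A\,.
$$
The first matrix has coefficients in $\mc A$. So Theorem \ref{thm:main} gives
$b\in\mc A$, a contradiction.
\end{proof}

\appendix

\section{The argument by valuation rings}
\label{sec:app}

Nothing above depends on this appendix, which explains the gap mentioned in the
Introduction. The proof in \cite{CDSK12} fixes a valuation ring
$\mc B\supset\mc A$ and repeatedly multiplies $A$ on the left by matrices over
$\mc B((\partial^{-1}))$, taking for granted that the products have coefficients
in $\mc B$. But $\mc B((\partial^{-1}))$ is a ring only when $\mc B$ is stable
under $\partial$.

For instance, let $\mc K=\mb C(x,y)$ with $x'=1$, $y'=0$, and let
$\mc B\supset\mb C[x,y]$ be the valuation ring of the order of vanishing at the
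origin. Then $f=x/y$ lies in $\mc B$, while
$$
\detl\begin{pmatrix}1&f\\ \partial&f\partial\end{pmatrix}=-f'=-1/y
$$
does not. Thus no argument that uses only that the coefficients of $A$ lie in
$\mc B$ can show that $\detl A\in\mc B$.

Nor can one simply restrict to valuation rings stable under $\partial$, because
their intersection may be larger than the integral closure. Take the
differential ring $\mc A=\mb C[x]+y\,\mb C(\sqrt x)[y]$, with the same
derivation. The element $\sqrt x$ of its field of fractions is integral over
$\mc A$. Its derivative $1/(2\sqrt x)$ is not, as one sees by setting $y=0$.

\begin{thebibliography}{CDSK12}

\bibitem[CDSK12]{CDSK12}
S. Carpentier, A. De Sole, V.G. Kac,
\emph{Some algebraic properties of differential operators},
J. Math. Phys. \textbf{53} (2012), 063501.
Our numbering and comments refer to the text of arXiv:1201.1992.

\bibitem[Die43]{Die43}
J. Dieudonn\'e,
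\emph{Les d\'eterminants sur un corps non commutatif},
Bull. Soc. Math. France \textbf{71} (1943), 27--45.

\bibitem[Huf65]{Huf65}
G. Hufford,
\emph{On the characteristic matrix of a matrix of differential operators},
J. Differential Equations \textbf{1} (1965), 27--38.

\bibitem[KO20]{KO20}
M. Kontsevich, A. Odesskii,
\emph{$p$-Determinants and monodromy of differential operators},
arXiv:2009.12159.

\bibitem[Miy83]{Miy83}
M. Miyake,
\emph{On the determinant of matrices of ordinary differential operators and an
index theorem},
Funkcial. Ekvac. \textbf{26} (1983), 155--171.

\bibitem[Oki19]{Oki19}
T. Oki,
\emph{Computing valuations of the Dieudonn\'e determinants},
arXiv:1907.04512.

\bibitem[SK75]{SK75}
M. Sato, M. Kashiwara,
\emph{The determinant of matrices of pseudo-differential operators},
Proc. Japan Acad. \textbf{51} (1975), 17--19.

\bibitem[Stu14]{Stu14}
K. Stubis,
\emph{A proof of the conjecture by Carpentier--De Sole--Kac},
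arXiv:1412.8498.

\bibitem[VDV79]{VDV79}
P. Van Dooren, P. Dewilde, J. Vandewalle,
\emph{On the determination of the Smith--Macmillan form of a rational matrix
from its Laurent expansion},
IEEE Trans. Circuits and Systems \textbf{26} (1979), 180--189.

\bibitem[Wid74]{Wid74}
H. Widom,
\emph{Asymptotic behavior of block Toeplitz matrices and determinants},
Advances in Math. \textbf{13} (1974), 284--322.

\end{thebibliography}

\end{document}
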